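\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newcommand{\Oc}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\IG}{\mathrm{IG}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{coroB}{Corollary B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Stability of tangent bundles of complete intersections]{Stability of the tangent bundle of complete intersections in rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth complete intersections of non-linear hypersurfaces in irreducible compact Hermitian symmetric spaces are known to have a stable tangent bundle. We prove this in every rational homogeneous space of Picard number one, for complete intersections of dimension at least three. Outside an explicit finite list of ambient spaces, we also allow linear equations. The main tool is a vanishing theorem for twisted forms which holds on all these spaces.
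\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are complex, and stability always means \emph{slope stability}. A long-standing conjecture, attributed to Iskovskikh, predicted that a Fano manifold $X$ of Picard number one has a stable tangent bundle. It was proved in index one by Reid \cite{Re}, for complete intersections in projective space by Subramanian \cite{Su} and Peternell--Wi\'sniewski \cite{PW}, in dimension at most five in \cite{PW,Hw1}, and by Hwang \cite{Hw2} when the index exceeds $(\dim X+1)/2$ and the generator of the Picard group is very ample. Kanemitsu \cite{Ka} then found horospherical counterexamples. The problem is now to decide which Fano manifolds satisfy the conjecture.

Complete intersections in homogeneous spaces are a basic source of Fano manifolds of Picard number one. For them, the strongest result so far is due to Liu \cite{Li}: the tangent bundle is stable if the ambient space is Hermitian symmetric and all the equations have degree at least two. In other ambient spaces, Biswas and Schumacher \cite{BS} obtain stability for large degrees (for a hypersurface, about half the index of the ambient space). This leaves two questions:
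\begin{itemize}
\item Does stability hold in all degrees when the ambient space is not symmetric?
\item Does it hold for linear sections, for instance those of Grassmannians?
\end{itemize}
Linear sections may have a non-reductive automorphism group, so the second question cannot be answered by constructing K\"ahler--Einstein metrics.

Our setting is the following. Let $Y=G/P$ be a rational homogeneous space of Picard number one. We write $\Oc(1)$ for the ample generator of its Picard group, $n$ for its dimension, and $r$ for its index, so that $-K_Y=\Oc(r)$. A \emph{complete intersection} is the zero scheme, of codimension $c\geq1$, of a section of $\Oc(d_1)\oplus\dots\oplus\Oc(d_c)$, with all $d_a\geq1$. We denote by $\OG(k,N)$ and $\IG(k,2N)$ the orthogonal and symplectic Grassmannians, and we number simple roots as in \cite{Bou}. Let $\mathcal S$ be the finite set consisting of $F_4/P_3$ and the $\IG(k,2N)$ with $3\leq k<N\leq 54$.

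\begin{theoA}[Theorem \ref{theo:stability}]
Let $Y$ be a rational homogeneous space of Picard number one, and let $X\subset Y$ be a smooth complete intersection of dimension at least three. If $Y\in\mathcal S$, assume that no equation of $X$ is linear. Then $T_X$ is stable.
\end{theoA}

No genericity is assumed. The first question is thus settled for non-linear equations in every $Y$, and the second one outside $\mathcal S$. We do not know whether the extra hypothesis for $Y\in\mathcal S$ is needed. Already the following special case goes beyond \cite{Li}.

\begin{coroB}
In a Grassmannian, or in any other irreducible compact Hermitian symmetric space, every smooth transverse linear section of dimension at least three has a stable tangent bundle.
\end{coroB}

As in \cite{PW,BCM,Li}, a destabilizing subsheaf produces, through Koszul resolutions, a non-zero group $H^q(Y,\Omega^p_Y(l))$ in which $p$ is large compared with $l$ and $q$. For symmetric $Y$ these groups were described by Snow \cite{Sn1,Sn2}. From his description, Biswas, Chaput and Mourougane \cite{BCM} deduced the inequality $l+q\geq pr/n$ on which Liu's proof rests. For other $Y$ the bundle $\Omega^p_Y$ is not completely reducible. Bott's theorem then applies only to its graded pieces, and these do have cohomology in the range that we must exclude. We overcome this with the following theorem, in which $\theta$ is the highest root, $\rho$ is the half-sum of the positive roots, and the simple root defining $P$ has square length $2$.

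\begin{theoC}[Theorem \ref{theo:curvature} and Proposition \ref{prop:weights}]
Let $Y$ be a rational homogeneous space of Picard number one, and assume that $H^q(Y,\Omega^p_Y(l))\neq0$. Then
$$rp\;\leq\; l(n-q)+2\kappa\,(\rho,\theta)\,q,$$
where $\kappa\leq 1.88$. If $Y$ is Hermitian symmetric and $l\geq0$, then also $r(p-q)\leq ln$.
\end{theoC}

The first inequality comes from the Bochner technique, used on symmetric spaces by Calabi and Vesentini \cite{CV}. We start from Itoh's formula \cite{It} for the curvature of $Y$, rewrite the curvature term as a sum of squares, and compare this sum with a Casimir operator. The second inequality sharpens that of \cite{BCM}. It is a case of a weight estimate valid for every $Y$, proved by a variant of an argument of Kostant \cite{Ko}. Roughly speaking, curvature is effective when $l/q$ is large and weights are effective when $l/q$ is small. Section \ref{section:vanishing} proves both estimates and shows that the two ranges overlap. Section \ref{section:stability} deduces Theorem A. There, linear equations bring in a contribution of the Hodge classes of $Y$, which we remove with the hard Lefschetz theorem.

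\section{Vanishing theorems}\label{section:vanishing}

Let $G$ be simple, with Lie algebra $\fg$ and root system $\Phi$. Let $\alpha_0$ be the simple root defining $P$, and $\varpi$ the corresponding fundamental weight. We normalize the invariant form by $(\alpha_0,\alpha_0)=2$, so that $\deg\alpha:=(\varpi,\alpha)$ is the coefficient of $\alpha_0$ in $\alpha$. This gives a grading $\fg=\bigoplus\fg_j$, $\Phi=\bigsqcup\Phi_j$, of \emph{depth} $D:=\deg\theta\leq6$. The Lie algebra of $P$ is $\fl\oplus\fn$, with $\fl=\fg_0$ and $\fn=\bigoplus_{j>0}\fg_j$. Each $\fg_j$ with $j\neq0$ is an irreducible $\fl$-module, and the fibre of $\Omega_Y$ at the base point is $\fn$. If $\rho_0$ is the half-sum of $\Phi_0^+$, then $2(\rho-\rho_0)=r\varpi$. We put
$$w:=(\varpi,\varpi),\qquad \eta:=2(\rho,\theta).$$
For a set $S$ of roots, $\scal S$ is the sum of its elements and $\deg S:=(\varpi,\scal S)$. Note that $rw=\deg\Phi_{>0}$.

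\subsection{The statements}

Set $\kappa_1=1$, $\kappa_2=1.31$, $\kappa_3=1.5$, $\kappa_4=1.68$ and $\kappa_5=\kappa_6=1.88$.

\begin{theorem}\label{theo:curvature}
Put $A=\kappa_D\,\eta$. If $H^q(Y,\Omega_Y^p(l))\neq0$, then
\begin{equation}\label{eq:curv}
rp\leq l(n-q)+Aq .
\end{equation}
\end{theorem}

Equality holds for the non-zero group $H^1(\Omega^{n-1}(n-2))$ of the $n$-dimensional quadric \cite{Sn1}.

The spaces $\IG(2,2N)$ with $N\geq3$ and $F_4/P_4$ are hyperplane sections of Hermitian symmetric spaces, and we set them aside. Every other $Y$ has a presentation of one of the following kinds:
\begin{itemize}
\item a Hermitian symmetric space ($D=1$);
\item an adjoint variety ($\varpi=\theta$);
\item $\OG(k,N)$ with $k\geq3$ and $N-2k\geq3$;
\item $\IG(k,2N)$ with $3\leq k<N$;
\item $F_4/P_2$, $F_4/P_3$, or one of the fourteen spaces of Table \ref{table}.
\end{itemize}

\begin{theorem}\label{theo:critical}
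Let $Y$ be in this list. Put $d=2$ if $Y\in\mathcal S$, and $d=1$ otherwise. Assume that $l\geq1$, $l+dq<r-d$ and $H^q(Y,\Omega_Y^p(l))\neq0$. Then
$$p+q<\max(2,\nu)\,(l+dq),\qquad\text{where }\ \nu:=\frac{n-1}{r-d}.$$
\end{theorem}

The rest of this section proves these two theorems.

\subsection{An estimate by weights}

For $\sigma$ in the Weyl group, let $\Phi_\sigma=\{\alpha>0\mid\sigma^{-1}\alpha<0\}$, so that $\sigma\rho=\rho-\scal{\Phi_\sigma}$. The bundle $\Omega^p_Y(l)$ is filtered by irreducible homogeneous bundles with highest weights $l\varpi-\scal S$, where $S\subset\Phi_{>0}$ has $p$ elements. By Bott's theorem \cite{Bo}, if such a piece has non-zero $H^q$, then
\begin{equation}\label{eq:bott}
\rho-\scal S+l\varpi=\sigma(\lambda+\rho)
\end{equation}
for a dominant weight $\lambda$ and an element $\sigma$ of length $q$ with $\Phi_\sigma\subset\Phi_{>0}$.

\begin{lemma}\label{lemm:weights}
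For any integer $l$, equation \eqref{eq:bott} implies
$$\deg S=lw+\deg\Phi_\sigma-(\sigma\lambda,\varpi)\qquad\text{and}\qquad l\,(\sigma\lambda,\varpi)\geq(\lambda,\lambda).$$
In particular $\deg S\leq lw+\deg\Phi_\sigma$ if $l\geq0$. If $l=0$, then $S=\Phi_\sigma$.
\end{lemma}

\begin{proof}
The equality follows by pairing \eqref{eq:bott} with $\varpi$. The weight $\xi=\rho-\scal S$ has the form $\frac12\sum_{\alpha>0}\pm\alpha$, hence so does $\sigma^{-1}\xi$. As $\lambda$ is dominant, $(\sigma\lambda,\xi)\leq(\lambda,\rho)$. Therefore
$$(\sigma\lambda,l\varpi)=(\sigma\lambda,\sigma\lambda+\sigma\rho-\xi)\geq(\lambda,\lambda).$$
If $l=0$, we get $\lambda=0$ and $\scal S=\scal{\Phi_\sigma}$. Since $\Phi_\sigma$ is the only set of positive roots minimizing $(\sigma\rho,\scal S)$, it follows that $S=\Phi_\sigma$.
\end{proof}

\begin{proposition}\label{prop:weights}
If $l\geq0$ and $H^q(Y,\Omega^p_Y(l))\neq0$, then
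$$p\leq lw+q+\varepsilon,$$
where $\varepsilon=\deg\Phi_\sigma-q\leq(D-1)q$ for some $\sigma$ as in \eqref{eq:bott}. Assume moreover that $D\geq2$ and that $\alpha_0$ and all roots of degree at least two are long. Let $q_0$ be the minimum of $(\rho,\beta)$ over the roots $\beta$ of degree at least two. Then
$$\varepsilon\leq(D-1)\max(0,\,q-q_0+1).$$
\end{proposition}

\begin{proof}
The first claim follows from the lemma, since $p\leq\deg S$. For the second, write $\sigma=s_1\cdots s_q$ as a product of reflections in simple roots $\gamma_1,\dots,\gamma_q$. Then $\Phi_\sigma$ consists of the roots $\beta_t=s_1\cdots s_{t-1}\gamma_t$. If $\beta_t$ is long, then
$$1=(\rho,\gamma_t)=(\rho-\beta_1-\dots-\beta_{t-1},\beta_t)\geq(\rho,\beta_t)-(t-1).$$
So $\deg\beta_t=1$ for $t<q_0$.
\end{proof}

\subsection{An estimate by curvature}

Let $x\mapsto x^\dagger$ be the antilinear anti-involution of $\fg$ equal to $-1$ on the compact form, and let $\scal{x,y}=(x,y^\dagger)$. This is a Hermitian product, for which $\ad x^\dagger$ is the adjoint of $\ad x$. We identify $\fn$ with the space of tangent vectors of type $(0,1)$ at the base point.

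Consider a homogeneous bundle with an invariant Hermitian metric, and let $\pi$ be the action of $\fl\oplus\fn$ on its fibre. Extend $\pi$ to $\fg$ by $\pi(x^\dagger)=\pi(x)^*$ for $x\in\fn$. The Chern connection is the invariant connection defined by $\pi$, so its curvature is
$$\Theta(\bar y,x)=[\pi(x),\pi(y)^*]-\pi([x,y^\dagger]),\qquad x,y\in\fn .$$
For $\Oc(1)$ and $x\in\fg_j$, this gives $\Theta(\bar x,x)=j\scal{x,x}$. Let $g$ be the K\"ahler metric given by the curvature of $\Oc(1)$. It is K\"ahler--Einstein, with Ricci curvature $rg$. On the fibre of $\Omega_Y$ it induces the product $\frac1k\scal{\ ,\ }$ on $\fg_k$. The next formula is due to Itoh \cite{It}; we derive it in the form that we need.

\begin{lemma}\label{lemm:itoh}
Let $x\in\fg_i$, $y\in\fg_j$, $z\in\fg_k$, $z'\in\fg_{k'}$, with positive degrees such that $i+k=j+k'$. The curvature of $\Omega_Y$ satisfies
$$-kk'\,g(\Theta(\bar y,x)z,z')=\min(i,j,k,k')\scal{[y^\dagger,z],[x^\dagger,z']}-\frac{\min(i,j)\min(k,k')}{i+k}\scal{[x,z],[y,z']}.$$
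\end{lemma}

\begin{proof}
We have $\pi(x)z=[x,z]$ and $\pi(y)^*z=\frac{\max(k-j,0)}{k}[y^\dagger,z]$. Similarly $\pi([x,y^\dagger])z=\frac{\min(k,k')}k[[x,y^\dagger],z]$. By the Jacobi identity,
$$k\,\Theta(\bar y,x)z=\big(\max(k-j,0)-\min(k,k')\big)[x,[y^\dagger,z]]+\Big(\min(k,k')-\frac{kk'}{i+k}\Big)[y^\dagger,[x,z]].$$
Since $i+k=j+k'$, the two coefficients are $-\min(i,j,k,k')$ and $\min(i,j)\min(k,k')/(i+k)$. It remains to pair with $z'$.
\end{proof}

Fix a basis $B_j$ of each $\fg_j$, $j>0$, orthonormal for $\scal{\ ,\ }$. Let $v=(v_y)$ be a family of elements of $\bigwedge^p\fn$ indexed by $\bigsqcup B_j$. Put $|v|_j^2=\sum_{y\in B_j}|v_y|^2$ and $|v|^2=\sum_j|v|_j^2$. Writing $\iota_z$ for the adjoint of $z\wedge{}$, define
$$R(v)=\sum_{i+k=j+k'}\ \sum_{x,y,z,z'}\frac{-kk'\,g(\Theta(\bar y,x)z,z')}{\sqrt{ijkk'}}\,\scal{\iota_zv_y,\iota_{z'}v_x},$$
where $x,y,z,z'$ run over $B_i,B_j,B_k,B_{k'}$. The vectors $x/\sqrt i$ and $\sqrt k\,z$ are orthonormal for $g$. Hence $-R$ is the Nakano curvature form of $\Omega^p_Y$, written in orthonormal frames.

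\begin{lemma}\label{lemm:bochner}
If $R(v)\leq A|v|^2$ for all $v$, then \eqref{eq:curv} holds whenever $H^q(Y,\Omega^p_Y(l))\neq0$.
\end{lemma}

\begin{proof}
Let $u\neq0$ be a harmonic $(0,q)$-form with values in $\Omega^p_Y(l)$, and let $(e_a)$ be an orthonormal frame of type $(1,0)$. The Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{De} reads
$$0\geq\int_Y\Big(\sum_{a,b}\scal{\Theta(e_a,\bar e_b)\,\bar e_a\lrcorner u,\ \bar e_b\lrcorner u}-\sum_a\scal{\Theta(e_a,\bar e_a)u,u}\Big).$$
By the Einstein condition, the second sum is $(ln-rp)|u|^2$. Since $\sum_a|\bar e_a\lrcorner u|^2=q|u|^2$, the first sum is at least $(l-A)q|u|^2$.
\end{proof}

We now write $R$ as a sum of squares. For $j,k>0$, put
$$U_{jk}=\sum_{y\in B_j,\,z\in B_k}[y^\dagger,z]\otimes\iota_zv_y,\qquad V_{jk}=\sum_{y\in B_j,\,z\in B_k}[y,z]^\dagger\otimes(z\wedge v_y),$$
and $Q_{jk}=|U_{jk}|^2+|V_{jk}|^2$. By Schur's lemma, there are constants $\tau_{jk}\geq0$ such that $\sum_{z\in B_k}\scal{[x,z],[y,z]}=\tau_{jk}\scal{x,y}$ for $x,y\in\fg_j$.

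\begin{lemma}\label{lemm:squares}
Put $a_2=\frac12$, $a_3=\frac34$, and $a_D=\kappa_D$ for the other values of $D$. Then
$$R(v)\leq a_D\sum_{j,k}Q_{jk}+(\kappa_D-a_D)\sum_jQ_{jj}-\sum_{j,k}\frac{\tau_{jk}}{j+k}|v|^2_j .$$
\end{lemma}

\begin{proof}
We have $\scal{\iota_zv_y,\iota_{z'}v_x}=\delta_{zz'}\scal{v_y,v_x}-\scal{z'\wedge v_y,z\wedge v_x}$. Using this in the second term of Lemma \ref{lemm:itoh}, we get
$$R(v)=\sum\frac{\min(i,j,k,k')}{\sqrt{ijkk'}}\scal{U_{jk},U_{ik'}}+\sum\frac{\min(i,j)\min(k,k')}{(i+k)\sqrt{ijkk'}}\scal{V_{jk'},V_{ik}}-\sum_{j,k}\frac{\tau_{jk}}{j+k}|v|_j^2,$$
where the first two sums run over $i+k=j+k'$. We bound the norms of the matrices of coefficients.

In the second sum, fix $s=i+k$. The matrix is a principal submatrix of
$$\left(\frac{\min(i,j)\,(s-\max(i,j))}{s\sqrt{i(s-i)j(s-j)}}\right)_{0<i,j<s}.$$
Since $\sum_i\min(i,j)(s-\max(i,j))=\frac12sj(s-j)$, this positive matrix has the positive eigenvector $(\sqrt{i(s-i)})_i$ with eigenvalue $\frac12$. Its norm is therefore $\frac12$.

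In the first sum, fix $k-j$ and put $s=|k-j|$. The matrix is
$$K^{s}=\left(\frac{\min(b,b')}{\sqrt{b(b+s)b'(b'+s)}}\right)_{1\leq b,b'\leq D-s}.$$
Its entries are positive and decrease with $s$, so $\|K^s\|$ decreases with $s$. We have $\|K^1\|=\frac12$ for $D=2$ and $\|K^1\|=\frac{5+\sqrt{13}}{12}<\frac34$ for $D=3$. It remains to check that $K^0=(1/\max(b,b'))$ has norm at most $\kappa_D$. This is clear for $D=1$, and for $D=2$ the norm is $\frac{3+\sqrt5}4$. For $D=3$, the leading minors of $\frac32I-K^0$ are $\frac12$, $\frac14$, $\frac1{72}$. In general, Schur's test with the vector $(b^{-1/2})_b$ gives
$$\|K^0\|\leq\max_b\Big(b^{-1/2}\sum_{b'\leq b}b'^{-1/2}+b^{1/2}\sum_{b<b'\leq D}b'^{-3/2}\Big).$$
The right side is less than $1.672$ for $D=4$, and less than $1.879$ for $D\leq6$.
\end{proof}

The remaining squares are controlled by Casimir operators.

\begin{lemma}\label{lemm:casimir}
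For every $j$, we have $\sum_kQ_{jk}\leq\eta\,|v|_j^2$. If $\fg$ is simply laced and $\alpha\in\Phi_j$, then
$$Q_{jj}\leq b_j|v|_j^2,\qquad\text{where }\ b_j=\sum_{\beta\in\Phi_0^+\cup\Phi_j}|(\alpha,\beta)|.$$
\end{lemma}

\begin{proof}
Let $\pi_k$ be the action of $\fl$ on the factor $\bigwedge\fg_k$ of $\bigwedge\fn$. Expanding $|V_{jk}|^2$ as above and using the Jacobi identity, we find
$$Q_{jk}=\tau_{jk}|v|_j^2+\sum_{x,y\in B_j}\scal{\pi_k([x,y^\dagger])v_y,v_x}.$$
We sum this over a set $I$ of values of $k$. The resulting action $\sum_{k\in I}\pi_k$ splits $\bigwedge\fn$ into irreducible $\fl$-modules $F$, with highest weights $\scal S$ for subsets $S\subset\bigcup_{k\in I}\Phi_k$. Regard $\sum_{y\in B_j}v_y\otimes y^\dagger$ as an element of $\bigwedge\fn\otimes\fg_{-j}$. If $C$ denotes the Casimir operator of $\fl$, the second term is then the Hermitian form of the operator
$$\tfrac12\big(C_F+C_{\fg_{-j}}-C_{F\otimes\fg_{-j}}\big)$$
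on each $F\otimes\fg_{-j}$. Every highest weight of this tensor product has the form $\scal S-\alpha$ with $\alpha\in\Phi_j$. The corresponding eigenvalue is
\begin{equation}\label{eq:eigen}
(\scal S+\rho_0,\alpha)-\tfrac12(\alpha,\alpha)+\tfrac12C_j,
\end{equation}
where $C_j$ is the scalar by which $C$ acts on $\fg_{\pm j}$.

Take for $I$ all degrees. Evaluating the Casimir operator of $\fg$ on $\fg_j$ gives
$$(\theta,\theta+2\rho)=C_j+2\sum_k\tau_{jk}+2(\rho-\rho_0,\alpha).$$
Hence the eigenvalues of $\sum_kQ_{jk}$ have the form
$$(\rho,\theta)+\tfrac12(\theta,\theta)+(\scal S+2\rho_0-\rho,\alpha)-\tfrac12(\alpha,\alpha).$$
The weight $\scal S+2\rho_0-\rho$ has the form $\frac12\sum_{\beta>0}\pm\beta$. So its product with $\alpha$ is at most $(\rho,\alpha^+)$, where $\alpha^+$ is the dominant conjugate of $\alpha$. It is therefore enough to check that
$$(\rho,\alpha^+)-\tfrac12(\alpha^+,\alpha^+)\leq(\rho,\theta)-\tfrac12(\theta,\theta).$$
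This is an equality if $\alpha$ is long. If $\alpha$ is short, divide by $\frac12(\theta,\theta)$. The inequality becomes $N-1\leq2N-3$, $N-1\leq N-1$, $5\leq7$ and $\frac43\leq2$ in types $B_N$, $C_N$, $F_4$ and $G_2$ respectively.

Now let $\fg$ be simply laced and $I=\{j\}$. The Weyl group of $\fl$ is transitive on $\Phi_j$, so $b_j$ does not depend on $\alpha$. If $\alpha'$ is the highest weight of $\fg_j$, then $C_j=2+2(\rho_0,\alpha')$ and
$$(\rho_0,\alpha)+(\rho_0,\alpha')\leq2(\rho_0,\alpha')=\sum_{\beta\in\Phi_0^+}|(\alpha,\beta)|.$$
Finally, $\tau_{jj}$ is the number of $\beta\in\Phi_j$ with $(\alpha,\beta)=-1$, and $(\scal S,\alpha)\leq\sum_{\beta\in\Phi_j}\max((\alpha,\beta),0)$. Adding these estimates to \eqref{eq:eigen} gives the bound $b_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:curvature}]
By Lemmas \ref{lemm:squares} and \ref{lemm:casimir}, $R(v)\leq\kappa_D\sum_{j,k}Q_{jk}\leq\kappa_D\eta|v|^2$. We conclude by Lemma \ref{lemm:bochner}.
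\end{proof}

Six exceptional spaces will require a slightly better constant.

\begin{proposition}\label{prop:refined}
Let $\fg$ be of type $E$, with Coxeter number $h$. Then \eqref{eq:curv} also holds with
$$A=a_D(2h-2)+\max\Big\{(\kappa_D-a_D)(h+r-2)-\frac{h-r}D,\ \ (\kappa_D-a_D)\Big(\frac{4h}3-2\Big)\Big\}.$$
\end{proposition}

\begin{proof}
For every root $\alpha$, we have $\sum_{\beta>0}|(\alpha,\beta)|=\eta=2h-2$. Take $\alpha=\alpha_0$. The roots of $\Phi_0^+$ contribute $-2(\rho_0,\alpha_0)=r-2$ to this sum, and $\sum_{\beta\in\Phi_{>0}}(\alpha_0,\beta)=r$. Hence exactly $h-r$ roots $\beta\in\Phi_{>0}$ satisfy $(\alpha_0,\beta)=-1$. This has two consequences. First, $\sum_k\tau_{1k}=h-r$; as $\tau_{1k}=0$ for $k\geq D$, we get $\sum_k\tau_{1k}/(1+k)\geq(h-r)/D$. Second, the $h-r$ roots $\alpha_0+\beta$ have degree at least two and product $1$ with $\alpha_0$, so $b_1\leq h+r-2$.

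For $j\geq2$, the roots of degree divisible by $j$ form a proper subsystem. Its components have Coxeter number at most $8$, $12$, $18$ in types $E_6$, $E_7$, $E_8$, hence at most $2h/3$. Thus $b_j\leq4h/3-2$. We conclude by Lemmas \ref{lemm:bochner}, \ref{lemm:squares} and \ref{lemm:casimir}.
\end{proof}

\subsection{A cohomological property}

We will use the following standard fact twice.

\begin{lemma}\label{lemm:cup}
Let $\Oc(1)$ be a line bundle on a projective manifold $Z$, with class $H\in H^1(Z,\Omega^1_Z)$. If $l\neq0$, then the cup product with $H$ is zero on $H^q(Z,\Omega_Z^p(l))$.
\end{lemma}

\begin{proof}
Let $\nabla'+\bar\partial$ be a Chern connection on $\Oc(l)$. Its curvature $\Theta$ represents a non-zero multiple of $H$. For a $\bar\partial$-closed form $u$ with values in $\Oc(l)$, we have $\Theta\wedge u=\bar\partial\nabla'u$.
\end{proof}

\subsection{The case of Hermitian symmetric spaces}

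We now begin the proof of Theorem \ref{theo:critical}. If $D=1$, then $w=n/r$ and $\varepsilon=0$, so Proposition \ref{prop:weights} gives $p+q\leq ln/r+2q$. This proves the theorem, because $n/r<\nu$ if $r<n$, and $n/r<2$ otherwise.

In all other cases $r<n$, and we argue by contradiction. Assume that
\begin{equation}\label{eq:violation}
p+q\geq\nu(l+dq).
\end{equation}
If $q=0$, Theorem \ref{theo:curvature} gives $p\leq ln/r<\nu l$. So $q\geq1$. We insert \eqref{eq:violation} into \eqref{eq:curv} and use $r\nu=n+d\nu-1$. For $d=2$ we obtain
\begin{equation}\label{eq:N0}
A\geq2n-r+4\nu-2+l+(2\nu-1)\,l/q .
\end{equation}
For $d=1$, put $t=(l+q)/q$. Since $l\geq t-1$, we obtain
\begin{equation}\label{eq:N1}
A\geq n-r+(\nu-1)t+l\geq n-r-1+\nu t .
\end{equation}
Still for $d=1$, Proposition \ref{prop:weights} and \eqref{eq:violation} give
\begin{equation}\label{eq:N2}
(w-\nu)(l+q)\geq(w-2)q-\varepsilon ,
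\end{equation}
and we recall that $l+q\leq r-2$.

\subsection{The case of adjoint varieties}

Here $\varpi=\theta$, $w=2$, $n=2r-1$, $\nu=2$ and $(\rho,\theta)=r$. We must show that $H^q(Y,\Omega_Y^p(l))=0$ for $p\geq2l+q$ and $l+q\leq r-2$.

The algebra $\fn$ is a Heisenberg algebra with centre $\fg_2$. Let $W$ be the quotient of $\Omega_Y$ with fibre $\fg_1$. It has rank $2r-2$ and carries a non-degenerate form $\psi\in H^0(\bigwedge^2W(1))$. There are exact sequences
\begin{equation}\label{eq:contact}
0\to\textstyle\bigwedge^{p-1}W(l-1)\to\Omega^p_Y(l)\to\bigwedge^pW(l)\to0 .
\end{equation}
By the proof of Proposition \ref{prop:weights}, $\theta\notin\Phi_\sigma$ when $\sigma$ has length less than $r$. Thus $\deg\Phi_\sigma=q$ in \eqref{eq:bott}. By Lemma \ref{lemm:weights}, $H^q(\bigwedge^aW(b))=0$ if $b\geq0$ and $a>2b+q$. So we may assume that $p=2l+q$, and then $H^q(\Omega^p_Y(l))$ injects into $H^q(\bigwedge^pW(l))$.

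The Lefschetz decomposition for $\psi$ writes $\bigwedge^pW(l)$ as a sum of bundles $\psi^{l-b}\wedge W_0^a(b)$, where $W_0^a\subset\bigwedge^aW$ is the primitive part, $b\leq l$ and $a=2b+q$. The fibre of $W_0^a$ is a summand of the Lie algebra homology $H_a(\fn)$. By Kostant's theorem \cite{Ko}, the constituents of $W_0^a$ have highest weights $\sigma'\rho-\rho$, with $\sigma'$ in the Weyl group. Suppose that $H^q(W_0^a(b))\neq0$. The equality in Lemma \ref{lemm:weights} gives $(\sigma\lambda,\theta)=0$, and the inequality then gives $\lambda=0$. So $\sigma'\rho=\sigma\rho-b\theta$. Comparing norms, either $b=0$ or $b=(\sigma\rho,\theta)=r-q$, and the latter contradicts $b\leq l$. Therefore
$$\textstyle H^q(\bigwedge^pW(l))=\psi^l\wedge H^q(\bigwedge^qW).$$

For $a<r$, the map $H^a(\Omega_Y^a)\to H^a(\bigwedge^aW)$ is bijective. Indeed, a constituent of $\bigwedge^{a-1}W(-1)\subset\Omega^a_Y$ has $\theta\in S$. If it had cohomology, the last claim of Lemma \ref{lemm:weights} would give $\theta\in\Phi_\sigma$ with $\sigma$ of length $a<r$.

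Hence the image of a class $u\in H^q(\Omega^p_Y(l))$ is $\psi^l\wedge\gamma$, for some $\gamma\in H^q(\Omega_Y^q)$. By Lemma \ref{lemm:cup}, $\psi^l\wedge(H\gamma)=0$. Since $l+q+1\leq r-1$, the map $\psi^l\colon\bigwedge^{q+1}W\to\bigwedge^{p+1}W(l)$ is a split injection. So $H\gamma=0$ in $H^{q+1}(\Omega_Y^{q+1})$. As $2q<n$, the hard Lefschetz theorem gives $\gamma=0$, and thus $u=0$.

\subsection{The case of orthogonal Grassmannians (type $B$ or $D$)}

Let $Y=\OG(k,N)$, with $k\geq3$ and $s:=N-2k\geq3$. Then
$$n=ks+\tbinom k2,\quad r=s+k-1,\quad w=k,\quad w-\nu=\frac{\binom{k-1}2}{r-1},\quad q_0=s+1,$$
and $A=\kappa_2\eta\leq\frac83(s+2k-3)$.

If $k=3$, then $q\leq r-3<q_0$, so $\varepsilon=0$. Inequality \eqref{eq:N2} becomes $l+q\geq(r-1)q$, which is false.

Let $k\geq4$ and $q<q_0$. Then $\varepsilon=0$, and \eqref{eq:N2} gives $t\geq2(r-1)/(k-1)$. By \eqref{eq:N1},
$$n-r-1+\frac{2(n-1)}{k-1}-\frac83(s+2k-3)\leq0 .$$
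The left side increases with $s$. For $s=3$ it equals $\frac{k^2}2-\frac{17k}6+3+\frac4{k-1}$, which is positive for $k\geq4$. This is a contradiction.

Let $k\geq4$ and $q\geq q_0\geq4$. Since $\varepsilon\leq q$, inequality \eqref{eq:N2} gives $\binom{k-1}2>4(k-3)$, so $k\geq8$. Then
$$n-r-A\geq\frac{k^2}2-\frac{23k}6-2\geq-\frac23,$$
whereas \eqref{eq:N1} gives $A>n-r+1$.

\subsection{The case of symplectic Grassmannians (type $C$)}

Let $Y=\IG(k,2N)$, with $3\leq k<N$. Then
$$n=2kN-\tfrac12k(3k-1),\qquad r=2N-k+1,\qquad w=k,\qquad A=5.24\,N .$$
Both $n$ and $n-r$ are concave in $k$. Evaluating at the end points, we see that $n\geq6N-12$, and that $n-r\geq6N-19$ if $k\geq4$.

If $N\leq54$, then $d=2$ and $\nu\geq2$. Inequality \eqref{eq:N0} gives $A\geq2n-r+7\geq10N-15$, which is false for $N\geq4$.

Let $N\geq55$, so that $d=1$. If $k\geq4$, then \eqref{eq:N1} gives $A>6N-19$, which is false. If $k=3$, then $w-\nu=4/(2N-3)$. There are six roots of degree two, so $\varepsilon\leq6$, and \eqref{eq:N2} gives $q\leq9$. The roots of $\Phi_\sigma$ therefore involve at most nine simple roots. A root of degree two involves at least $N-2$ of them, so $\varepsilon=0$. Now \eqref{eq:N2} gives $t\geq(2N-3)/4$, and \eqref{eq:N1} gives $A\geq5.5\,N-14.25$. This is false for $N\geq55$.

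\subsection{The exceptional cases (type $E$ or $F$)}

For $F_4/P_2$ we have $n=20$, $r=5$, $w=6$ and $\nu=19/4$. Since $q\leq2$, we have $\varepsilon=0$. Then \eqref{eq:N2} gives $\frac54(l+q)\geq4$, contradicting $l+q\leq3$.

For $F_4/P_3$ we have $n=20$, $r=7$, $d=2$, $\nu=19/5$, $D=4$ and $\eta=32$, so $A=53.76$. The condition $l+2q<5$ forces $q=1$. Then \eqref{eq:N0} gives $A\geq53.8$, a contradiction.

The remaining spaces are listed in Table \ref{table}. The entries $n,r,D,w,q_0$ are read from the plates of \cite{Bou}: $w$ is a diagonal entry of the inverse Cartan matrix, and $q_0$ is the least height of a root of degree two. The constant $A$ is $\kappa_D(2h-2)$, except in the starred rows, where it is given by Proposition \ref{prop:refined}. The last three columns are
$$B=n-r-1+\frac{\nu(w-2)}{w-\nu},\qquad M=(w-\nu)(r-2),\qquad M'=(w-2)q_0-D+1 .$$
We have rounded $A$ and $M$ up, and $B$ and $M'$ down. In every row $w>\nu$, $w\geq D+1$, $A<B$ and $M<M'$.

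\begin{table}[ht]
$$\begin{array}{l|ccccc|cc|cc}
Y&n&r&D&w&q_0&A&B&M&M'\\\hline
E_6/P_3\ {}^*&25&9&2&10/3&7&24.9&27&3&8\\
E_6/P_4&29&7&3&6&5&33&35&7&18\\
E_7/P_2\ {}^*&42&14&2&7/2&11&39.3&40.6&5&15\\
E_7/P_3\ {}^*&47&11&3&6&7&43.5&48.1&13&26\\
E_7/P_4&53&8&4&12&5&57.2&60.2&28&47\\
E_7/P_5&50&10&3&15/2&7&51&53.5&17&36\\
E_7/P_6\ {}^*&42&13&2&4&9&38&39.7&7&17\\
E_8/P_1\ {}^*&78&23&2&4&17&66.9&68&11&33\\
E_8/P_2&92&17&3&8&11&87&88.7&35&64\\
E_8/P_3&98&13&4&14&7&97.5&100.3&66&81\\
E_8/P_4&106&9&6&30&5&109.1&117.7&119&135\\
E_8/P_5&104&11&5&20&7&109.1&111.1&88&122\\
E_8/P_6&97&14&4&12&9&97.5&98&56&87\\
E_8/P_7\ {}^*&83&19&3&6&11&75.1&75.6&25&42
\end{array}$$
\caption{The spaces of type $E$ which are neither symmetric nor adjoint.}\label{table}
\end{table}

If $q<q_0$, then $\varepsilon=0$, so \eqref{eq:N2} gives $t\geq(w-2)/(w-\nu)$ and \eqref{eq:N1} gives $A\geq B$. If $q\geq q_0$, then \eqref{eq:N2} and Proposition \ref{prop:weights} give
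$$M\geq(w-2)q-(D-1)(q-q_0+1)\geq M'.$$
Both conclusions are false. This completes the proof of Theorem \ref{theo:critical}.\qed

\section{Stability of complete intersections}\label{section:stability}

\subsection{Large index}

Manifolds of large index are covered by the following result, which is proved with varieties of minimal rational tangents.

\begin{theorem*}[Hwang \cite{Hw2}]
Let $X$ be a Fano manifold of dimension $m$ whose Picard group is generated by a very ample line bundle. If the index of $X$ is greater than $(m+1)/2$, then $T_X$ is stable.
\end{theorem*}

\subsection{General argument}

\begin{theorem}\label{theo:stability}
Let $Y$ be a rational homogeneous space of Picard number one. Let $X\subset Y$ be a smooth complete intersection of dimension $m\geq3$ and of degrees $d_1,\dots,d_c$. If $Y\in\mathcal S$, assume that all $d_a\geq2$. Then $T_X$ is stable.
\end{theorem}

\begin{proof}
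A complete intersection in $\IG(2,2N)$ or in $F_4/P_4$ is also one in the Grassmannian $G(2,2N)$ or in $E_6/P_1$, because its equations lift. So we may assume that $Y$ is as in Theorem \ref{theo:critical}. We keep the notation $d,\nu$ of that theorem; note that all $d_a\geq d$.

Let $E=\bigoplus\Oc(d_a)$. By the Lefschetz theorem for zero loci of ample bundles \cite[Section 7.1]{La}, the restriction $H^i(Y,\mathbb Z)\to H^i(X,\mathbb Z)$ is bijective for $i<m$. In particular, $\Oc(1)$ generates the Picard group of $X$. We have $-K_X=\Oc(r_X)$ with $r_X=r-\sum d_a$. By Hwang's theorem, we may assume that $2r_X\leq m+1$.

\smallskip
\emph{First step: a twisted form.} Suppose that $T_X$ is not stable. Then $\Omega_X$ has a subsheaf of rank $p$, with $0<p<m$, whose determinant $\Oc(-l)$ satisfies $lm\leq p\,r_X$. This gives a non-zero section
$$u\in H^0(X,\Omega_X^p(l)).$$
The Akizuki--Nakano theorem excludes $l<0$, and the Lefschetz theorem excludes $l=0$. So $1\leq l<r_X\leq r-d$. We claim that
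\begin{equation}\label{eq:slope}
p\geq\max(2,\nu)\,l .
\end{equation}
Indeed, $p\geq2lm/(m+1)>2l-1$ because $2l<m+1$, so $p\geq2l$. If $\nu>2$, we also have
$$\frac pl\geq\frac m{r_X}\geq\frac{(n-1)-(c-1)}{(r-d)-(c-1)}\geq\nu .$$

\smallskip
\emph{Second step: the cohomology of the resolutions.} The conormal sequence gives a resolution
$$0\to C_p\to\dots\to C_0\to\Omega_X^p(l)\to0,\qquad C_j=\big(S^jE^\vee\otimes\Omega_Y^{p-j}(l)\big)_{|X}.$$
Each $C_j$ has a Koszul resolution by the bundles $\bigwedge^iE^\vee\otimes S^jE^\vee\otimes\Omega^{p-j}_Y(l)$, for $0\leq i\leq c$. Thus $H^j(X,C_j)$ is controlled by the groups
$$H^{i+j}(Y,\Omega_Y^{p-j}(l')),$$
where $\Oc(l')$ is a summand of $\bigwedge^iE^\vee\otimes S^jE^\vee(l)$. Note that $l'+d(i+j)\leq l$. Suppose that one of these groups is non-zero.
\begin{itemize}
\item The case $l'<0$ contradicts the Akizuki--Nakano theorem, since $(p-j)+(i+j)<m+c=n$.
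\item If $l'>0$, Theorem \ref{theo:critical} gives $p+i<\max(2,\nu)\,l$, contradicting \eqref{eq:slope}.
\item If $l'=0$, then $p-j=i+j$. Hence $2l\leq p=i+2j\leq2l-i$, so that $i=0$, $j=l$ and $p=2l$.
\end{itemize}
Therefore $H^j(X,C_j)=0$ unless $p=2l$ and $j=l$. In that case, $H^l(X,C_l)$ is spanned by the restrictions of the classes in $H^l(Y,\Omega^l_Y)$, placed in the trivial summands of $S^lE^\vee(l)$.

\smallskip
\emph{Third step: the Hodge classes.} Let $K_j$ be the cokernel of $C_{j+1}\to C_j$, so that $K_0=\Omega^p_X(l)$ and we have exact sequences
$$0\to K_{j+1}\to C_j\to K_j\to0 .$$
Applying the connecting homomorphisms to $u_0=u$, we get classes $u_j\in H^j(X,K_j)$. The last non-zero one lifts to a non-zero class $\tilde u\in H^j(X,C_j)$. By the second step, $p=2l$, $j=l$, and the components of $\tilde u$ are the restrictions of classes $\gamma_1,\dots,\gamma_b\in H^l(Y,\Omega_Y^l)$.

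Let $C'_j$ and $K'_j$ be the analogous sheaves for $\Omega_X^{p+1}(l)$. Exterior multiplication defines a morphism of resolutions $C_\bullet\otimes\Omega_{Y|X}\to C'_\bullet$. So the cup product with $H\in H^1(X,\Omega_{Y|X})$ commutes, up to sign, with the connecting homomorphisms. By Lemma \ref{lemm:cup}, we have $Hu=0$, and hence $Hu_l=0$ in $H^{l+1}(X,K'_l)$. The natural map
$$C'_l\to S^lE^\vee_{|X}\otimes\Omega_X^{l+1}(l)$$
factors through $K'_l$. It follows that $H\gamma_{a|X}=0$ in $H^{l+1}(X,\Omega_X^{l+1})$ for every $a$. Since $2l=p<m$, the hard Lefschetz theorem on $X$ gives $\gamma_{a|X}=0$, and the Lefschetz theorem gives $\gamma_a=0$. Thus $\tilde u=0$, a contradiction.
\end{proof}

Corollary B follows, since $\mathcal S$ contains no Hermitian symmetric space.

\begin{remark}
The set $\mathcal S$ enters only through Theorem \ref{theo:critical}. To remove the hypothesis on the degrees for a given $Y\in\mathcal S$, it would suffice to prove that theorem for $Y$ with $d=1$. The bound $54$ reflects the constant $\kappa_2\eta$, and we do not expect it to be optimal.
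\end{remark}

\begin{thebibliography}{BCM}

\bibitem[BCM]{BCM} I. Biswas, P.-E. Chaput and Ch. Mourougane, \emph{Stability of restrictions of the cotangent bundle of irreducible Hermitian symmetric spaces of compact type}, Publ. Res. Inst. Math. Sci. 55 (2019).

\bibitem[BS]{BS} I. Biswas and G. Schumacher, \emph{On the stability of the tangent bundle of a hypersurface in a Fano variety}, J. Math. Kyoto Univ. 45 (2005).

\bibitem[Bo]{Bo} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6, Hermann, 1968.

\bibitem[CV]{CV} E. Calabi and E. Vesentini, \emph{On compact, locally symmetric K\"ahler manifolds}, Ann. of Math. 71 (1960), 472--507.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Universit\'e de Grenoble.

\bibitem[Hw1]{Hw1} J.-M. Hwang, \emph{Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1}, Math. Ann. 312 (1998), 599--606.

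\bibitem[Hw2]{Hw2} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, in: School on Vanishing Theorems and Effective Results in Algebraic Geometry (Trieste, 2000), ICTP Lect. Notes 6 (2001), 335--393.

\bibitem[It]{It} M. Itoh, \emph{On curvature properties of K\"ahler C-spaces}, J. Math. Soc. Japan 30 (1978), 39--71.

\bibitem[Ka]{Ka} A. Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. 774 (2021), 163--183.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Li]{Li} J. Liu, \emph{Stability of the tangent bundles of complete intersections and effective restriction}, Ann. Inst. Fourier 71 (2021), 1601--1634.

\bibitem[PW]{PW} T. Peternell and J. A. Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. 4 (1995), 363--384.

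\bibitem[Re]{Re} M. Reid, \emph{Bogomolov's theorem $c_1^2\leq4c_2$}, in: Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 623--642.

\bibitem[Sn1]{Sn1} D. Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. 276 (1986), 159--176.

\bibitem[Sn2]{Sn2} D. Snow, \emph{Vanishing theorems on compact Hermitian symmetric spaces}, Math. Z. 198 (1988), 1--20.

\bibitem[Su]{Su} S. Subramanian, \emph{Stability of the tangent bundle and existence of a K\"ahler--Einstein metric}, Math. Ann. 291 (1991), 573--577.

\end{thebibliography}

\end{document}
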